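\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\resq}{\overline{\mathcal{U}}_q(sl_2)}
\newcommand{\sresq}{\widehat{\mathcal{U}}_q(sl_2)}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\begin{document}

\title[Logarithmic knot invariants and the chain rule]{LOGARITHMIC KNOT INVARIANTS AND THE CHAIN RULE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Murakami and Nagatomo which expresses the logarithmic invariants of a framed knot by derivatives of its colored Alexander invariant. Both invariants are read off from one function of two variables, and the theorem is the chain rule for this function.
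\end{abstract}

\maketitle

\section{Introduction}
A framed knot, cut open to a $(1,1)$-tangle $T$, determines a central element $z_T$ of the restricted quantum group $\resq$. Its coordinates in the radical are the logarithmic invariants of Murakami and Nagatomo \cite{MN}. The main theorem of \cite{MN} identifies them with differences of derivatives of the colored Alexander invariant \cite{ADO}, \cite{M1}.
\par
The proof in \cite{MN} is by deformation. One builds a family of $2p$-dimensional modules which split for generic values of a parameter, computes an off-diagonal entry of $z_T$ from the splitting, passes to a limit, and matches the limiting modules with the projective ones. Creutzig, Milas and Rupert \cite{CMR} use another family of this kind for links and the unrolled quantum group. Murakami \cite{M3} deforms $q$ instead, and obtains a companion formula in terms of the colored Jones invariant.
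\par
In this note the projective modules are not deformed, and no splitting or limit is needed. On vectors of weight $\mu$, in any module, $z_T$ acts as a polynomial $P(\mu,FE)$ in $FE$. The colored Alexander invariant is the restriction of $P(\mu,t)$ to any one of $p$ explicit curves in the $(\mu,t)$-plane, while a logarithmic invariant is the value of $\partial P/\partial t$ at a point where two of the curves cross. Differentiating along the two curves proves the theorem.
\par
The algebraic ingredients are not new. The reduction of elements of weight zero to $K^{\pm1}$ and the Casimir element $C$ is classical; see \cite[VI.4]{Ka} and \cite[\S4]{CGP}. It underlies the descriptions of the center in \cite{Ker} and \cite{F}. The radical part of a polynomial in $C$ is known to be given by the derivative of that polynomial \cite{F}, \cite[Proposition II.1.10]{I}, and the vectors on which we test $z_T$ are the dominant vectors of \cite[\S6]{CGP}. What we add is to keep the weight as a second, complex, variable and to differentiate in it.
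\par
Sections 2 and 3 recall the definition of the invariants. The function $P$ is constructed in Section 4, and the theorem is stated and proved in Section 5.

\section{Restricted quantum groups}
\subsection{Definition}
Fix an integer $p\geq2$. For $x\in{\mathbb C}$, put
$$
q^x=\exp\frac{\pi\sqrt{-1}\,x}{p},\qquad
[x]=\frac{q^x-q^{-x}}{q-q^{-1}}=\frac{\sin(\pi x/p)}{\sin(\pi/p)}.
$$
The algebra $\sresq$ has generators $K^{\pm1}$, $E$, $F$ and relations
$$
KE=q^2EK,\quad KF=q^{-2}FK,\quad
EF-FE=\frac{K-K^{-1}}{q-q^{-1}},\quad E^p=F^p=0,
$$
and $\resq$ is its quotient by $K^{2p}=1$. A {\it weight module} is a finite dimensional $\sresq$-module with a diagonalizable operator $H$ such that $K=q^H$, $HE=E(H+2)$ and $HF=F(H-2)$. The eigenvalues of $H$ are the weights, and $1_\alpha$ denotes the projection to the space of weight $\alpha$.

\subsection{$R$-matrix}
On a tensor product of two weight modules, let
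$$
R=q^{H\otimes H/2}\,\Theta,\qquad
\Theta=\sum_{n=0}^{p-1}\frac{(q-q^{-1})^n}{[n]!}\,q^{n(n-1)/2}\,E^n\otimes F^n,
$$
where $[n]!=[1][2]\cdots[n]$ and
\begin{equation}
q^{\pm H\otimes H/2}=\sum_{\alpha,\beta}q^{\pm\alpha\beta/2}\,1_\alpha\otimes1_\beta.
\label{e:cartan}
\end{equation}
For the algebra $\resq$ itself, one adjoins a square root $k$ of $K$ and reads $q^{H\otimes H/2}$ as $\frac1{4p}\sum_{i,j=0}^{4p-1}q^{-ij/2}k^i\otimes k^j$ \cite{F}. On weight modules with integer weights and $k=q^{H/2}$, this agrees with \eqref{e:cartan}, because the sum over $i$ forces $j\equiv\alpha\pmod{4p}$.

\subsection{Projective modules}
The indecomposable projective modules of $\resq$ are the two $p$-dimensional irreducible modules $\cX^\pm(p)$, on whose highest weight vectors $K$ acts by $\pm q^{p-1}$, and the modules $\cP^+(s)$, $\cP^-(p-s)$ for $1\leq s\leq p-1$. Each of the latter has a standard basis $\va_n$, $\vb_n$ $(0\leq n<s)$, $\vx_j$, $\vy_j$ $(0\leq j<p-s)$. Their defining formulas \cite[Appendix C]{F}, \cite[\S2.1]{M2} make them weight modules with the following weights.
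$$
\begin{array}{c|cccc}
 & \va_n & \vb_n & \vx_j & \vy_j\\ \hline
\cP^+(s) & s-1-2n & s-1-2n & 2p-s-1-2j & -s-1-2j\\
\cP^-(p-s) & s-1-2n & s-1-2p-2n & -s-1-2j & -s-1-2j
\end{array}
$$
Apart from the weights, we use only six of these formulas:
$$
\begin{array}{llll}
E\,\vb_0=\vx_{p-s-1},\quad & F\,\vx_{p-s-1}=\va_0,\quad & E\,\va_0=0\quad & \text{in }\cP^+(s),\\[2pt]
E\,\vy_0=\va_{s-1}, & F\,\va_{s-1}=\vx_0, & E\,\vx_0=0 & \text{in }\cP^-(p-s).
\end{array}
$$
Put $u_s^+=\vb_0\in\cP^+(s)$ and $u_s^-=\vy_0\in\cP^-(p-s)$. Then
\begin{equation}
H\,u_s^\pm=(\pm s-1)\,u_s^\pm,\qquad FE\,u_s^\pm\neq0,\qquad (FE)^2\,u_s^\pm=0.
\label{e:u}
\end{equation}
In particular, $u_s^\pm$ and $FE\,u_s^\pm$ are linearly independent.

\subsection{Center}
The center of $\resq$ has a basis $e_s$ $(0\leq s\leq p)$, $w_s^\pm$ $(1\leq s\leq p-1)$, specified as follows \cite[Proposition 4.4.4]{F}. The element $e_0$ is the identity on $\cX^-(p)$, and $e_p$ is the identity on $\cX^+(p)$. For $1\leq s\leq p-1$, the element $e_s$ is the identity on $\cP^+(s)$ and $\cP^-(p-s)$. The element $w_s^+$ sends $\vb_n$ to $\va_n$ in $\cP^+(s)$, the element $w_s^-$ sends $\vy_j$ to $\vx_j$ in $\cP^-(p-s)$, and they kill the other basis vectors. Each of these elements is zero on the remaining indecomposable projective modules. Thus $w_s^\pm\,u_s^\pm=FE\,u_s^\pm$.

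\section{Logarithmic invariants of knots}
\subsection{Universal invariant}
Let $L$ be an oriented framed knot, and let $T$ be the $(1,1)$-tangle obtained by cutting it open. Draw $T$, with the blackboard framing, as a braid with all strings but one closed. At each crossing, put the two tensor factors of $R$ or $R^{-1}$ on the two strands, according to the sign of the crossing. On each closing arc, put the balancing element $K^{\pm(p-1)}$, where the sign depends on conventions and plays no role below. Multiplying these labels in their order along $T$ and summing gives the universal invariant $z_T$ \cite{O}.
\par
For $\resq$, this rule produces a central element \cite[\S4]{BBG}. On a weight module, it produces the Reshetikhin--Turaev operator of $T$, which commutes with $H$, $E$, $F$; see \cite[\S2]{CGP} for the ribbon structure. By \S2.2 the two agree when the weights are integers, and we write $z_T$ for both.

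\subsection{The invariants $a_s(L)$ and $b_s^\pm(L)$}
Following \cite{MN}, define scalars $a_s(L)$ and $b_s^\pm(L)$ by
$$
z_T=\sum_{s=0}^p a_s(L)\,e_s+\sum_{s=1}^{p-1}\bigl(b_s^+(L)\,w_s^++b_s^-(L)\,w_s^-\bigr).
$$
By \S2.4, $z_T$ acts as $a_0(L)$ on $\cX^-(p)$ and as $a_p(L)$ on $\cX^+(p)$, and
\begin{equation}
z_T\,u_s^\pm=a_s(L)\,u_s^\pm+b_s^\pm(L)\,FE\,u_s^\pm,\qquad 1\leq s\leq p-1.
\label{e:ab}
\end{equation}

\section{Action of $z_T$ on a weight space}
\begin{theorem}\label{t:P}
There is a polynomial $P(\mu,t)$ in $t$, whose coefficients are entire functions of $\mu$, such that
$$
z_T\,u=P(\mu,FE)\,u
$$
for every vector $u$ of weight $\mu$ in every weight module.
\end{theorem}
\begin{proof}
The operator $\Theta$ is a polynomial with constant term $1$ in the nilpotent element $E\otimes F$, and hence so is $\Theta^{-1}$. Choosing one monomial $E^n\otimes F^n$ at each crossing splits $z_T$ into finitely many terms, and it suffices to treat one of them. Let $W$ be the word in $E$ and $F$ read along $T$ in this term. Since $T$ has one component, $W$ is {\it balanced}, that is, it has as many $E$'s as $F$'s.
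\par
Apply the labels to $u$ one after another. At each stage the vector has weight $\mu+2j$, where $j$ is the number of $E$'s minus the number of $F$'s applied so far. So at most one summand of \eqref{e:cartan} survives at a crossing, and it contributes a scalar $q^{\pm(\mu+2i)(\mu+2j)/2}$. A closing arc contributes a scalar $q^{\pm(p-1)(\mu+2j)}$. The integers $i$, $j$ depend on neither $\mu$ nor the module. Hence our term sends $u$ to $f(\mu)\,Wu$ for a fixed entire function $f$.
\par
It remains to treat $W$. Put $c(x)=(q^{x+1}+q^{-x-1})/(q-q^{-1})^2$. By the relation for $EF-FE$, the Casimir element has the two expressions
$$
C=FE+c(H)=EF+c(H-2),
$$
which show that it commutes with $E$ and $F$. A nonempty balanced word has two different adjacent letters, so it is $W_1\,FE\,W_2$ or $W_1\,EF\,W_2$. In both cases
$$
Wu=\bigl(C-c(\mu+2j)\bigr)\,W_1W_2\,u
$$
for an integer $j$ determined by this factorization, and $W_1W_2$ is a shorter balanced word. By induction, $W$ acts on the space of weight $\mu$ as a product of factors $C-c(\mu+2j)$. On this space $C=FE+c(\mu)$, so the product has the required form.
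\end{proof}

\section{Relation to the colored Alexander invariant}
\subsection{Statement}
Let $O(\lambda)=O_\lambda^p(T)$ be the colored Alexander invariant, in the normalization of \cite{M1}, \cite{MN} recalled in \S5.2, and let $O'=dO/d\lambda$.
\begin{theorem}[Murakami--Nagatomo]\label{t:main}
For every framed knot $L$, we have $a_s(L)=O(s-1)$ for $0\leq s\leq p$, and
$$
\begin{aligned}
b_s^+(L)&=-\frac{p\,\sin^2\frac{\pi}{p}}{\pi\,\sin\frac{\pi s}{p}}\,
\bigl(O'(2p-s-1)-O'(s-1)\bigr),\\
b_s^-(L)&=\frac{p\,\sin^2\frac{\pi}{p}}{\pi\,\sin\frac{\pi s}{p}}\,
\bigl(O'(s-1)-O'(-s-1)\bigr)
\end{aligned}
$$
for $1\leq s\leq p-1$.
\end{theorem}

\subsection{Colored Alexander invariant}
For $\lambda\in{\mathbb C}$, the weight module $\cX(\lambda)$ has a basis $v_0,\dots,v_{p-1}$ with
$$
H\,v_n=(\lambda-1-2n)\,v_n,\qquad
E\,v_n=[n][\lambda-n]\,v_{n-1},\qquad
F\,v_n=v_{n+1},
$$
where $v_{-1}=v_p=0$. An operator on $\cX(\lambda)$ which commutes with $H$ and $F$ is a scalar. By definition, $O(\lambda-1)$ is the scalar by which $z_T$ acts.

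\subsection{Proof of Theorem \ref{t:main}}
Since $\cX(0)=\cX^-(p)$ and $\cX(p)=\cX^+(p)$, the formulas for $a_0(L)$ and $a_p(L)$ hold by definition.
\par
The vector $v_n$ of $\cX(\mu+2n+1)$ has weight $\mu$, and it satisfies $FE\,v_n=[n][\mu+n+1]\,v_n$. Applying Theorem \ref{t:P} to it, we get
\begin{equation}
O(\mu+2n)=P\bigl(\mu,\,[n][\mu+n+1]\bigr),\qquad \mu\in{\mathbb C},\quad 0\leq n\leq p-1.
\label{e:curves}
\end{equation}
In particular $O(\mu)=P(\mu,0)$, so $O$ is entire.
\par
Next let $1\leq s\leq p-1$, and apply Theorem \ref{t:P} to $u_s^\pm$. By \eqref{e:u}, only the constant and linear terms in $t$ survive. Comparing with \eqref{e:ab}, we get
$$
a_s(L)=P(s-1,0)=O(s-1),\qquad
b_s^\pm(L)=\frac{\partial P}{\partial t}(\pm s-1,0).
$$
\par
Finally, differentiate \eqref{e:curves} at $\mu=mp-n-1$ $(m\in{\mathbb Z})$, where $[\mu+n+1]$ vanishes. As $\frac{\partial P}{\partial\mu}(\mu,0)=O'(\mu)$, the chain rule gives
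\begin{equation}
O'(\mu+2n)-O'(\mu)=(-1)^m\,\frac{\pi\,\sin\frac{\pi n}{p}}{p\,\sin^2\frac{\pi}{p}}\;
\frac{\partial P}{\partial t}(\mu,0).
\label{e:chain}
\end{equation}
For $(n,m)=(p-s,1)$ we have $\mu=s-1$, and this is the formula for $b_s^+(L)$. For $(n,m)=(s,0)$ we have $\mu=-s-1$, and this is the formula for $b_s^-(L)$.
\hfill$\square$

\subsection{Tangles with closed components}
The argument also applies in the setting of \cite{CMR}, where $T$ may have closed components colored by fixed weight modules. In the proof of Theorem \ref{t:P}, expand the trace along each closed component in a basis of weight vectors. In each resulting term, the weights on the closed components are constants. The term vanishes unless all these components carry balanced words, and then the word on the open component is balanced too. So Theorem \ref{t:P}, \eqref{e:curves} and \eqref{e:chain} still hold. They determine $z_T\,u$ in terms of $O$ for every vector $u$ of weight $mp-n-1$ $(1\leq n\leq p-1)$ with $(FE)^2u=0$.

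\end{document}
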